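\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\live}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sct}{\mathrm{sec}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Ch}{\mathrm{Ch}}

\title{Optimal Simplicial Complex Models\\ for Distributed Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goubault, Kniazev, Ledent and Rajsbaum proved that every semi-simplicial set
model of distributed knowledge is bisimilar to a simplicial complex model.
The complex they construct is infinite. In this paper, we determine how large
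it has to be. A model with $n$ agents and $N$ worlds is bisimilar to a
simplicial complex model with at most $n!\,2^{\binom n2}N^n$ worlds. The new
model keeps the structural properties of the old one, such as being proper,
minimal or maximal, and retains its topology as a homotopy retract.
The exponent $n$ is optimal. So is the order of the logarithm of the factor in
front: the worst case is $2^{\Theta(n^2)}N^n$ when $N$ is at least exponential
in~$n$, and for every $N\ge2$ it is at least $2^{\Omega(n^2/\log^2 n)}N^n$.
As consequences, we obtain completeness for finite simplicial complex models,
and a nearly tight lower bound for weakly-private secret sharing.
\end{abstract}

\section{Introduction}

In a simplicial model of epistemic logic~\cite{GLR}, a vertex is a local state
of an agent, and a world is a simplex. A group of agents confuses two worlds
when they share the corresponding face. In a simplicial complex, this happens
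exactly when each member of the group confuses them. Goubault, Kniazev, Ledent
and Rajsbaum~\cite{GKLR} lifted this restriction by working with
semi-simplicial sets, where a face is not determined by its vertices. The
resulting models are the geometric form of the \emph{pseudo-models} of modal
logic. They proved that the logic of distributed knowledge does not notice the
difference: every such model is bisimilar to a simplicial complex model.

Their proof unravels the model into a tree. The result is infinite, it is not
proper, and it has lost the shape of the original space. The loss of finiteness
and of topology is one of the reasons given in~\cite{GKLR} for preferring
semi-simplicial sets. It is thus natural to ask what the passage to simplicial
complexes really costs.

A toy example shows that there is a cost. Consider $N$ worlds which the $n$
agents can tell apart only if all of them cooperate. Geometrically, these are
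$N$ simplices glued along their whole boundary. To get a simplicial complex,
give each agent an element of $\mathbb Z/N$, and let the sum of these elements
name the world. This uses $N^n$ worlds, and we will see that no smaller complex
works. One might expect this example to be the worst one. We show that it is
the worst up to a factor depending only on~$n$, and that this factor is large.

Write $\st(n,N)$ for the number of worlds needed, in the worst case, by a
simplicial complex model bisimilar to a model with $n$ agents and at most $N$
worlds (Definition~\ref{def:std}). Our two main results are as follows.

(i) Theorem~\ref{thm:upper} gives an explicit construction showing that
\[
 \st(n,N)\;\le\; n!\,2^{\binom n2}\,N^n .
\]
It applies to all the models of~\cite{GKLR}, including those with dead agents,
and stays within each of the sub-classes studied there.

(ii) Theorem~\ref{thm:lower} shows that $\st(n,N)\ge N^n$ always holds and that,
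for an absolute constant $c>0$, all large $n$ and all $N\ge2$,
\[
 \st(n,N)\ge 2^{cn^2/\lambda^2}N^n,\quad
 \lambda=\log_2\Big(2+\frac{n}{\log_2N}\Big).
\]

Hence $\st(n,N)=\Theta(N^n)$ for every fixed $n$, and the best constant in the
upper bound is $2^{\Theta(n^2)}$. More precisely, for every fixed
$\varepsilon>0$,
\[
 \st(n,N)=2^{\Theta(n^2)}N^n\qquad\text{for } N\ge 2^{\varepsilon n}.
\]
For smaller $N$, a factor $\lambda^2=O(\log^2n)$ separates the two bounds on
$\log(\st(n,N)/N^n)$. We do not close that gap. Fig.~\ref{fig:table} compares
these results with earlier constructions.

\begin{figure}[h]
\centering
\begin{tabular}{ll}\hline
 Construction & Number of worlds\\ \hline
 Unraveling \cite{FHV,GKLR,GKLR2} & infinite\\
 Additive masks \cite{BDL} & finite, with about $n2^n$ masks\\
 Time-stamps (Thm.~\ref{thm:upper}) & at most $2^{O(n^2)}N^n$\\
 Any, $N\ge2^{n}$ (Thm.~\ref{thm:lower}) & at least $2^{\Omega(n^2)}N^n$\\
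 Any, $N\ge2$ (Thm.~\ref{thm:lower}) & at least $2^{\Omega(n^2/\log^2n)}N^n$\\ \hline
\end{tabular}
\caption{Worst-case size of a bisimilar simplicial complex model.}
\label{fig:table}
\end{figure}

Finiteness alone is not new. The construction used by Balbiani, van Ditmarsch
and Lerouvillois~\cite{BDL} hides the class of a world separately for each
group, with one additive mask per group and agent. It preserves finiteness, but
even with masks in $\mathbb Z/N$ it yields a power of $N$ whose exponent is
exponential in~$n$. Bjorndahl and Sink~\cite{BS} make a Kripke model proper
with $N^2$ worlds, preserving individual knowledge only. Completeness for
proper, possibly infinite, simplicial complexes is proved in~\cite{GKLR2}. We
know of no earlier matching bounds.

Our methods draw on distributed computing and cryptography. For a pure proper
model with two worlds, a bisimilar simplicial complex is essentially a
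\emph{weakly-private secret sharing scheme} for one bit. Beimel and
Franklin~\cite{BF} give such schemes in which some parties hold the secret and
the others hold decoys. Beimel, Ishai, Kushilevitz and Li~\cite{BIKL} achieve
$O(n)$ bits per party, so the bound $2^{O(n^2)}$ in this two-world case is
theirs. We combine decoys with the bounded time-stamps of Israeli and
Li~\cite{IL}. The point is that a single label per agent can serve all the
relations $\sim_U$ of an arbitrary model at once.

For the lower bound, we borrow from Csirmaz~\cite{Cs1,Cs2} the idea of playing
the incomparable subsets of a small team against a growing coalition, and
from~\cite{IL} the idea of repeatedly halving a set of possible labels. The
entropy bounds of Csirmaz, recently improved to $\Omega(n^2)$ by
Williamson~\cite{Wil}, are for perfect privacy. A bisimulation provides no
probability distribution with that property, so a different argument is needed.
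Ours also shows that the share size of~\cite{BIKL} is optimal up to a factor
$O(\log^2 n)$ (Corollary~\ref{cor:sharing}).

\paragraph*{Plan of the paper}
Section~\ref{sec:prelim} recalls the models and their properties.
Section~\ref{sec:upper} presents the construction, and Section~\ref{sec:lower}
proves the lower bounds. In Section~\ref{sec:conseq}, we deduce completeness for
finite simplicial complexes and examine the topology of the construction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized epistemic models}

Fix the set of agents $A=\{1,\dots,n\}$. Formulas are built from countably many
atoms using Boolean connectives and the operators $D_U$, for $U\subseteq A$. We
write $\wh D_U$ for $\neg D_U\neg$.

\begin{definition}[\cite{GKLR}]
A \emph{model} $M=\langle W,\sim,L\rangle$ consists of a non-empty set of worlds
$W$, a set of atoms $L(w)$ for each world, and a symmetric and transitive
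relation $\sim_U$ on $W$ for each $U\subseteq A$, such that:
\begin{itemize}
\item $w\sim_V w'$ implies $w\sim_U w'$ when $U\subseteq V$;
\item $w\sim_U w$ and $w\sim_V w$ imply $w\sim_{U\cup V}w$;
\item $w\sim_\emptyset w$ for every $w$.
\end{itemize}
The formula $D_U\varphi$ holds at $w$ when $\varphi$ holds at every
$w'\sim_U w$.
\end{definition}

The last condition is implicit in the geometric semantics of~\cite{GKLR}; see
also Remark~\ref{rem:ec}. The largest $U$ with $w\sim_Uw$ is the set $\live w$
of agents \emph{alive} in~$w$. Note that $w\sim_Uw'$ implies
$U\subseteq\live w\cap\live{w'}$.

\begin{definition}[\cite{GKLR}]\label{def:props}
The six \emph{structural properties} are the following. A model
\begin{itemize}
\item has \emph{trivial empty-group knowledge} if $\sim_\emptyset$ is total;
\item has \emph{no empty worlds} if $\live w\neq\emptyset$ for all $w$;
\item is \emph{pure} if $\live w=A$ for all $w$;
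\item is \emph{proper} if $\live w=\live{w'}$ and $w\sim_{\live w}w'$ imply
 $w=w'$;
\item is \emph{minimal} if $w\sim_{\live w}w'$ implies $\live w=\live{w'}$;
\item is \emph{maximal} if for all $w$ and all non-empty $U\subseteq\live w$,
 there is $v\sim_Uw$ with $\live v=U$.
\end{itemize}
\end{definition}

\subsection{Chromatic semi-simplicial sets}

A \emph{cset} $B$ consists of a set $B(U)$ of \emph{$U$-simplices} for each
$U\subseteq A$, together with functorial face maps $\sigma\mapsto\sigma|_U$
from $B(V)$ to $B(U)$ for $U\subseteq V$. For $\sigma\in B(V)$, we write
$\col(\sigma)=V$. A \emph{facet} is a simplex which is not a proper face of
another one. Every simplex is a face of a facet.

The \emph{base} of a model $M$ is the cset whose $U$-simplices are the classes
$[w]_U$ of $\sim_U$, with $[w]_V|_U=[w]_U$. A facet of the base has the form
$[w]_{\live w}$, so there are at most $|W|$ facets.

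We call $M$ \emph{standard}, or a \emph{simplicial complex model}, if
$\sim_U\;=\bigcap_{a\in U}\sim_{\{a\}}$ for all non-empty $U$. This says that
non-empty simplices of the base are determined by their vertices.

\subsection{Bisimulations}

A \emph{functional bisimulation} $\pi:M'\to M$ is a map on worlds which
preserves valuations and satisfies, for every $U$:
\begin{itemize}
\item (forth) if $y\sim_Uy'$, then $\pi(y)\sim_U\pi(y')$;
\item (back) if $\pi(y)\sim_Uw$, then $w=\pi(y')$ for some $y'\sim_Uy$.
\end{itemize}
In that case, $y$ and $\pi(y)$ have the same alive agents and satisfy the same
formulas~\cite{BRV}.

\begin{definition}\label{def:std}
A \emph{standardization} of $M$ is a standard model with a surjective functional
bisimulation onto $M$. We let $\st(n,N)$ be the least $k$ such that every model
with $n$ agents and at most $N$ worlds has a standardization with at most $k$
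worlds.
\end{definition}

Requiring a function only strengthens the upper bound. The lower bounds do not
depend on this requirement (Remark~\ref{rem:robust}).

\section{Time-stamped simplicial models}\label{sec:upper}

Fix a model $M$ with base $B$. The idea is to let each agent hold a facet of
$B$, which may be out of date, together with a time-stamp. A group believes its
most recently updated member. It can never exclude that the agents outside the
group were updated later still.

\subsection{Bounded time-stamps}

We use a classical system with one bit per pair of agents, which we believe is
due to Zielonka; see~\cite{IL,CS} for this subject. A \emph{stamp} for agent $a$
is a function $t_a:A\setminus\{a\}\to\{0,1\}$. Given stamps for two agents
$a<b$, we put $a\prec b$ if $t_a(b)\neq t_b(a)$, and $b\prec a$ otherwise.

\begin{lemma}\label{lem:stamps}
Let $U\subseteq A$.
\begin{enumerate}
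\item Given stamps for $U$ and an agent $b\notin U$, there is a stamp for $b$
 such that $a\prec b$ for all $a\in U$.
\item Each linear order on $U$ is induced by at most $2^{\binom n2}$ families
 of stamps for $U$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For 1), choose the bits $t_b(a)$, $a\in U$, independently. For 2), let $k=|U|$.
The stamps have $k(n-1)$ bits, and each pair in $U$ imposes one condition on its
own two bits. This leaves
$k(n-1)-\binom k2=\sum_{i=1}^{k}(n-i)\le\binom n2$ free bits.
\end{IEEEproof}

\subsection{The time-stamped complex}

\begin{definition}\label{def:X}
For $U\ne\emptyset$, let $X(U)$ be the set of families
$x=(t_a,\sigma_a)_{a\in U}$, where $t_a$ is a stamp for $a$ and $\sigma_a$ is a
facet of $B$, such that:
\begin{enumerate}
\item[(X1)] $\prec$ is a linear order on $U$;
\item[(X2)] for $a\in U$, the set $U_a=\{c\in U\mid c\preceq a\}$ is included in
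 $\col(\sigma_a)$, and $\sigma_a|_{U_a}=\sigma_b|_{U_a}$ for all $b\in U$ with
 $a\prec b$.
\end{enumerate}
Put $p(x)=\sigma_b|_U$, where $b$ is the $\prec$-greatest agent of $U$. For
non-empty $V\subseteq U$, the face $x|_V$ is the subfamily indexed by $V$.
Finally, let $X(\emptyset)=B(\emptyset)$, let $p$ be the identity on this set,
and let $x|_\emptyset=p(x)|_\emptyset$.
\end{definition}

By (X2), every $x\in X(U)$ satisfies
\begin{equation}\label{eq:init}
 \sigma_a|_{U_a}=p(x)|_{U_a}\qquad\text{for all }a\in U.
\end{equation}

\begin{lemma}\label{lem:cset}
$X$ is a cset whose non-empty simplices are determined by their vertices, and
$p:X\to B$ commutes with faces.
\end{lemma}
\begin{IEEEproof}
Let $x\in X(U)$ and $\emptyset\neq V\subseteq U$. Conditions (X1) and (X2) pass
to $x|_V$, because $V_a\subseteq U_a$. If $c$ is the greatest agent of $V$, then
$V\subseteq U_c$, so \eqref{eq:init} gives $p(x|_V)=\sigma_c|_V=p(x)|_V$. This
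also gives $(x|_V)|_\emptyset=x|_\emptyset$. The remaining claims hold by
definition.
\end{IEEEproof}

\begin{lemma}[Lifting]\label{lem:lift}
Let $U\subseteq V$, $x\in X(U)$ and $\tau\in B(V)$ with $\tau|_U=p(x)$. There is
$y\in X(V)$ such that $y|_U=x$ and $p(y)=\tau$.
\end{lemma}
\begin{IEEEproof}
We may assume $U\ne V$. Choose a facet $\sigma$ of which $\tau$ is a face. Add
the agents of $V\setminus U$ one at a time. Give each of them the facet $\sigma$
and, by Lemma~\ref{lem:stamps}, a stamp placing it above all previous agents.
The resulting family $y$ satisfies (X1). For $a\in U$ we have $V_a=U_a$, and
\eqref{eq:init} gives $\sigma_a|_{U_a}=\tau|_{U_a}=\sigma|_{U_a}$, so (X2) holds
at $a$. It holds at a new agent since all agents above it also hold $\sigma$,
and $V\subseteq\col(\sigma)$. Lastly, $p(y)=\sigma|_V=\tau$ and $y|_U=x$. When
$U=\emptyset$, the latter equality reads $\tau|_\emptyset=x$.
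\end{IEEEproof}

\subsection{The bisimilar model}

\begin{definition}
The worlds of $\wh M$ are the pairs $(w,x)$ with $w\in W$, $x\in X(\live w)$ and
$p(x)=[w]_{\live w}$. The valuation of $(w,x)$ is $L(w)$, and
\[
 (w,x)\sim_U(w',x')\iff U\subseteq\live w\cap\live{w'}\text{ and }x|_U=x'|_U.
\]
\end{definition}

This is a model, and the agents alive in $(w,x)$ are those of $\live w$. By
Lemma~\ref{lem:lift}, every simplex of $X$ is a face of some world, so the base
of $\wh M$ is $X$.

\begin{theorem}\label{thm:upper}
The map $\pi(w,x)=w$ makes $\wh M$ a standardization of $M$. Each structural
property of $M$ also holds in $\wh M$. If $M$ has $N$ worlds, each with at most
$d\ge1$ alive agents, then $\wh M$ has at most $n!\,2^{\binom n2}N^d$ worlds.
\end{theorem}
\begin{IEEEproof}
The model $\wh M$ is standard by Lemma~\ref{lem:cset}. Lifting $[w]_\emptyset$
along $[w]_{\live w}$ shows that $\pi$ is surjective. For (forth), applying $p$
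to $x|_U=x'|_U$ gives $[w]_U=[w']_U$. For (back), let $(w,x)$ be a world and
$w\sim_Uw'$. Then $p(x|_U)=[w']_U$, so Lemma~\ref{lem:lift} provides $x'$ with
$x'|_U=x|_U$ and $p(x')=[w']_{\live{w'}}$. Thus $(w',x')\sim_U(w,x)$.

\paragraph*{Structural properties}
Purity and the absence of empty worlds depend only on the alive sets. Trivial
empty-group knowledge is preserved since $X(\emptyset)=B(\emptyset)$. Minimality
follows from (forth), and maximality from (back). Suppose that $M$ is proper,
and that $(w,x)\sim_U(w',x')$ with $\live w=\live{w'}=U$. Then $x=x'$. Moreover
$w\sim_Uw'$, so $w=w'$.

\paragraph*{Size}
Fix $w$, and let $k=|\live w|$. If $k=0$, it has one preimage. Otherwise, a
preimage is given by one of $k!$ orders, one of at most $2^{\binom n2}$ families
of stamps, and $k$ facets. If $k<d$, there are at most $N^{d-1}$ choices of
facets. If $k=d$, the facet of the greatest agent has the face $[w]_{\live w}$
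and at most $d$ colors, so it equals $[w]_{\live w}$. Again, at most $N^{d-1}$
choices remain. Summing over $w$ gives the bound.
\end{IEEEproof}

\section{Lower bounds}\label{sec:lower}

\subsection{Models with a secret}

Let $\ell\ge0$ and $m\ge1$, and let $\rho$ be a monotone map from subsets of $A$
to $\{0,\dots,\ell\}$ with $\rho(\emptyset)=0$. The model $M(\rho,m)$ has the
$2^\ell m$ worlds $(s,z)\in\{0,1\}^\ell\times\{1,\dots,m\}$, each labeled by its
own atom. We call $s$ the \emph{secret}. The relation $\sim_A$ is equality. For
$U\neq A$, two worlds are $\sim_U$-related when their secrets agree on the first
$\rho(U)$ bits. This model is pure and proper, and has trivial empty-group
knowledge. For $\ell=0$, it is the toy example of the introduction.

Let $\pi:Y\to M(\rho,m)$ be a finite standardization. For a world $y$ of $Y$,
write $\sct(y)$ for the secret of $\pi(y)$, and $y_U$ for the tuple of vertices
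$([y]_{\{a\}})_{a\in U}$. Such a tuple is called a \emph{view on $U$}. As $Y$ is
standard, for non-empty $U$ we have $y_U=y'_U$ iff $y\sim_Uy'$. Given a view $x$
on $U$, a set $P$ disjoint from $U$ and a secret $s$, put
\[
 S(x,P,s)=\{y_P\mid y_U=x,\ \sct(y)=s\}.
\]

\begin{lemma}\label{lem:views}
The following hold.
\begin{enumerate}
\item[(V1)] If $y_U=y'_U$, then $\sct(y)$ and $\sct(y')$ agree on their first
 $\rho(U)$ bits.
\item[(V2)] If $U\neq A$ and $s$ agrees with $\sct(y)$ on the first $\rho(U)$
 bits, there is $y'$ with $y'_U=y_U$ and $\sct(y')=s$.
\item[(V3)] If $S(x,P,s)$ is non-empty, it has at least $m^{|P|}$ elements.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(V1) follows from (forth), and (V2) from (back). For (V3), let $y$ witness an
element of $S=S(x,P,s)$, and let $a\in P$. By (back), for each $z$ there is
$y^z\sim_{A\setminus\{a\}}y$ with $\pi(y^z)=(s,z)$. These $m$ worlds have
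distinct $a$-vertices: otherwise two of them would be $\sim_A$-related, against
(forth). So each coordinate of each element of $S$ can be given $m$ different
values, without changing the others and without leaving $S$. A non-empty set
with this property takes at least $m$ values on the first coordinate, and each
of the corresponding slices has the property again. Induction on $|P|$
concludes.
\end{IEEEproof}

When $S(x,P,s)$ is non-empty, we define its \emph{excess}
\[
 e(x,P,s)=\ln\frac{|S(x,P,s)|}{m^{|P|}}\;\ge\;0 .
\]

\subsection{Teams and transversals}

Fix integers $h,r\ge2$ and $\ell\ge1$ such that
\begin{equation}\label{eq:param}
 2hr\le n\qquad\text{and}\qquad r-1\le\ell\,2^h .
\end{equation}
Choose disjoint \emph{teams} $C_1,\dots,C_r\subseteq A$, each made of $h$
ordered pairs of agents. For $\tau\in\{0,1\}^h$, the \emph{transversal}
$T_{i,\tau}\subseteq C_i$ of \emph{type} $\tau$ contains, for each $q$, the
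member of the $q$-th pair indicated by $\tau_q$.

Let $\rho(U)$ be the largest $b\in\{1,\dots,\ell\}$ such that $U$ contains $b+1$
transversals of the same type, and $0$ if there is no such $b$. Let $Y$ be a
finite standardization of $M(\rho,m)$. The next lemma is the heart of the
argument.

\begin{lemma}\label{lem:key}
Let $x_0$ be a view on a set $U_0$ which contains no transversal. Let $I_0$ be a
set of $k\ge1$ indices of teams disjoint from $U_0$. Then there are $i\in I_0$
and $s\in\{0,1\}^\ell$ with $e(x_0,C_i,s)\ge(k-1)/8$.
\end{lemma}
\begin{IEEEproof}
We run a process of $k-1$ steps, labeled by the first $k-1$ pairs
$(b,\tau)\in\{1,\dots,\ell\}\times\{0,1\}^h$ in lexicographic order. There are
enough labels by~\eqref{eq:param}. The state consists of a view $x$ on a set
$U$, a set $I\subseteq I_0$ and a set $\Sigma$ of secrets. Initially it is
$(x_0,I_0,\{0,1\}^\ell)$. Before step $(b,\tau)$, the following will hold.
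\begin{enumerate}
\item[(a)] $U$ is the union of $U_0$ and of one transversal from each team in
 $I_0\setminus I$. Among these, a type $\tau'$ occurs $b$ times if $\tau'<\tau$,
 and $b-1$ times otherwise.
\item[(b)] $\Sigma$ is the set of all secrets with a given prefix of length
 $b-1$, and $x=y_U$ for some $y$ with $\sct(y)\in\Sigma$.
\end{enumerate}
By (a), we have $\rho(U)\le b-1$ and $U\neq A$. By (b) and (V2), the set
$S(x,C_i,s)$ is therefore non-empty for all $i\in I$ and $s\in\Sigma$. Define
the potential
\[
 \Phi=\sum_{i\in I}\frac1{|\Sigma|}\sum_{s\in\Sigma}e(x,C_i,s).
\]
All its terms are non-negative. We show how to perform step $(b,\tau)$ so that
one index leaves $I$ and $\Phi$ decreases by at least $(|I|-1)/4$.

\paragraph*{Elimination}
A \emph{candidate} is a triple $(i,s,\alpha)$ with $i\in I$, $s\in\Sigma$ and
$\alpha\in S(x,C_i,s)$. Let $x\alpha$ be the view which extends $x$ by the
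restriction of $\alpha$ to $T_{i,\tau}$. Two candidates $(i,s,\alpha)$ and
$(j,s',\beta)$ are \emph{opponents} if $i\ne j$ and $s_b\neq s'_b$. The first
\emph{eliminates} the second if $\beta\notin S(x\alpha,C_j,s')$.

Of two opponents, at least one eliminates the other. Suppose not. Then there is
a world with secret $s'$ extending $x\alpha$ and $\beta$, and a world with secret
$s$ extending $x\beta$ and $\alpha$. These worlds have the same view on
$U\cup T_{i,\tau}\cup T_{j,\tau}$. By (a), this set contains $b+1$ transversals
of type $\tau$. Hence (V1) gives $s_b=s'_b$, a contradiction.

\paragraph*{Choice of a candidate}
Draw a pair of opponents as follows. Take $(i,j)$ uniformly among the pairs of
distinct elements of $I$, and $(s,s')$ uniformly among the pairs in $\Sigma$
with $s_b\neq s'_b$. Then take $\alpha\in S(x,C_i,s)$ and $\beta\in S(x,C_j,s')$
uniformly and independently. This distribution is invariant under exchanging the
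opponents, so the first eliminates the second with probability at least $1/2$.
Fix a candidate $(i,s,\alpha)$ for which the conditional probability is at least
$1/2$.

The domain of $x\alpha$ contains at most $b$ transversals of each type, and
$x\alpha$ is the view of a world with secret $s\in\Sigma$. By (V2), the sets
$S(x\alpha,C_j,s')$ are non-empty for all $j\in I\setminus\{i\}$ and all
$s'\in\Sigma$. Put
\[
 \delta(j,s')=1-\frac{|S(x\alpha,C_j,s')|}{|S(x,C_j,s')|}\in[0,1).
\]
Half of the secrets $s'\in\Sigma$ satisfy $s'_b\neq s_b$. So our choice of
candidate gives
\[
 \sum_{j\in I\setminus\{i\}}\frac1{|\Sigma|}\sum_{s'\in\Sigma}\delta(j,s')
 \;\ge\;\frac{|I|-1}4 .
\]
Replace $x$ by $x\alpha$ and remove $i$ from $I$. Since
$\ln(1-\delta)\le-\delta$, the potential decreases by at least this amount.

If $\tau$ is the last type, we also split $\Sigma$ into two halves according to
bit $b$. The potential is the mean of the potentials of the two halves, and we
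keep a half with the smaller one. Every secret of $\Sigma$ occurs with the new
view, so (b) holds for that half. In all cases, (a) and (b) hold before the next
step.

\paragraph*{Conclusion}
The final potential is non-negative. Thus the initial one is at least
$\sum_{q=2}^k(q-1)/4=k(k-1)/8$. It is a sum of $k$ averages of excesses, so one
of these excesses is at least $(k-1)/8$.
\end{IEEEproof}

The lemma exhibits one team with many possible views. We now multiply these
gains over the teams.

\begin{proposition}\label{prop:count}
$Y$ has at least $m^n\exp\big(r(r-1)/32\big)$ worlds.
\end{proposition}
\begin{IEEEproof}
We prove the following by induction on $k$. If $x$ is a view on a set $U$ which
contains no transversal and is disjoint from $k$ teams, then at least
\[
 m^{n-|U|}\exp\big(k(k-1)/32\big)
\]
views on $A$ extend $x$. The proposition is the case $U=\emptyset$, $k=r$.

For $k=0$, this is (V3). For $k\ge1$, take $i$ and $s$ from
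Lemma~\ref{lem:key}. Split $C_i$ into its first pair $P_1$ and the rest $P_2$.
As $h\ge2$, neither part contains a transversal. We have
\[
 S(x,C_i,s)\subseteq S(x,P_1,s)\times S(x,P_2,s),
\]
so $e(x,P,s)\ge(k-1)/16$ for some $P\in\{P_1,P_2\}$. Hence $x$ extends to at
least $m^{|P|}\exp((k-1)/16)$ views on $U\cup P$. This set contains no
transversal and is disjoint from $k-1$ teams. Apply the induction hypothesis to
each of these views, and note that $2(k-1)+(k-1)(k-2)=k(k-1)$.
\end{IEEEproof}

\subsection{The worst-case size}

\begin{theorem}\label{thm:lower}
For all $n,N\ge1$, we have $\st(n,N)\ge N^n$. Moreover, there are absolute
constants $c>0$ and $n_0$ such that for all $n\ge n_0$ and $N\ge2$,
\[
 \st(n,N)\ge2^{cn^2/\lambda^2}N^n,
\]
where $\lambda=\log_2(2+n/\log_2N)$. Both bounds are witnessed by pure proper
models with trivial empty-group knowledge.
\end{theorem}
\begin{IEEEproof}
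The first bound is (V3) with $\ell=0$, $m=N$ and $P=A$.

For the second one, let $\ell_0=\lfloor\log_2N\rfloor$, and let $h$ be the least
integer such that $h\ge12$ and $2^h\ell_0\ge n$. Since
$\ell_0\ge\frac12\log_2N$ and $\lambda\ge1$, we have $h\le12\lambda$. Put
\[
 r=\lfloor n/(2h)\rfloor,\quad \ell=\lceil r/2^h\rceil,\quad
 m=\lfloor N/2^\ell\rfloor .
\]
As $h=O(\log n)$, the ratio $r/h$ tends to infinity with $n$, uniformly in $N$.
So for large $n$ we have $r\ge2$ and $n\le3hr$, and \eqref{eq:param} holds. Also
$\ell\le\ell_0$, hence $m\ge1$ and $m\ge N/2^{\ell+1}$. The model $M(\rho,m)$
has at most $N$ worlds, and Proposition~\ref{prop:count} gives
\[
 \ln\frac{\st(n,N)}{N^n}\;\ge\;\frac{r(r-1)}{32}-(\ell+1)\,n .
\]
Since $3h/2^h\le1/100$ for $h\ge12$,
\[
 (\ell+1)\,n\le\Big(\frac r{2^h}+2\Big)3hr\le\frac{r^2}{100}+6hr .
\]
For large $n$, the logarithm is therefore at least $r^2/50$. Finally,
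$r\ge n/(3h)\ge n/(36\lambda)$.
\end{IEEEproof}

With $d$ agents alive and all the others dead, the first bound shows that the
exponent $d$ in Theorem~\ref{thm:upper} is optimal too.

\begin{remark}\label{rem:robust}
These bounds apply to every standard model $Y$ having a world $y$ that satisfies
the same formulas as some world of $M=M(\rho,m)$. Let $\epsilon_w$ say that,
among the atoms used in $M$, exactly the atom of $w$ is true. Let $\chi_w$ be
\[
 \epsilon_w\wedge\bigwedge_{U\subseteq A}\Big(D_U\bigvee_{v\sim_Uw}\epsilon_v
 \;\wedge\bigwedge_{v\sim_Uw}\wh D_U\,\epsilon_v\Big).
\]
Then $D_\emptyset\bigvee_w\chi_w$ holds throughout $M$, hence at $y$. Map each
world of $[y]_\emptyset$ to the unique $w$ whose $\chi_w$ it satisfies. This map
satisfies (forth) and (back), which is all that our proofs use.
\end{remark}

A \emph{weakly-private scheme} for one bit~\cite{BF} gives, for each value of
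the bit, a non-empty set of possible vectors of $n$ shares. The shares of a
qualified group must determine the bit. Any possible shares of an unqualified
group must be compatible with both values.

\begin{corollary}\label{cor:sharing}
There are access structures on $n$ parties for which every weakly-private scheme
for one bit has total share size $\Omega(n^2/\log^2n)$.
\end{corollary}
\begin{IEEEproof}
Take $\ell=m=1$, $h=\lceil\log_2n\rceil$ and $r=\lfloor n/(2h)\rfloor$, and call
$U$ qualified when $\rho(U)=1$. Given a scheme, take the share vectors as
worlds, related by $\sim_U$ when they agree on $U$. Reconstruction and privacy
are (forth) and (back), so this is a standardization of $M(\rho,1)$. By
Proposition~\ref{prop:count}, there are $2^{\Omega(r^2)}$ share vectors.
\end{IEEEproof}

\section{Logical and topological consequences}\label{sec:conseq}

\subsection{Completeness for finite simplicial complexes}

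To apply Theorem~\ref{thm:upper} to satisfiability, we use a variant of the
usual filtration~\cite{BRV} that respects the structural properties.

\begin{theorem}\label{thm:fmp}
Suppose that $\varphi$ is satisfiable in a model $M$. Then it is satisfiable in
a standard model with $2^{O(n2^n|\varphi|)}$ worlds which has all the structural
properties of $M$.
\end{theorem}
\begin{IEEEproof}
Let $\Gamma$ be the set of subformulas of $\varphi$, and $\theta(w)$ the set of
those true at $w$. For each $U$ and each class $\sigma$ of $\sim_U$, define
$o_U(\sigma)$ as follows. If $\sigma$ contains a world $v$ with $\live v=U$,
choose one and put $o_U(\sigma)=\theta(v)$. Otherwise put $o_U(\sigma)=\bot$.
For $U\subseteq\live w$, let
\[
 \kappa_U(w)=\big(\{\psi\in\Gamma\mid M,w\models D_U\psi\},\ o_U([w]_U)\big).
\]
This depends only on $[w]_U$. The \emph{type} of $w$ is
\[
 \tp(w)=\big(\live w,\ \theta(w),\ (\kappa_U(w))_{U\subseteq\live w}\big).
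\]
Let $M'$ have the types as worlds, with the atoms of $\theta(w)$ true at
$\tp(w)$. Put $\tp(w)\sim_U\tp(w')$ when $U\subseteq\live w\cap\live{w'}$ and
$\kappa_V(w)=\kappa_V(w')$ for all $V\subseteq U$. This is a model with
$2^{O(2^n|\varphi|)}$ worlds. The map $\tp$ is surjective, preserves alive sets
and satisfies (forth).

By induction, each formula of $\Gamma$ has the same truth value at $w$ and at
$\tp(w)$. The only non-trivial case is $D_U\psi$. If it fails at $w$, it fails
at $\tp(w)$ by (forth). If it holds at $w$ and $\tp(w)\sim_U\tp(w')$, then it
holds at $w'$, since $\kappa_U(w)=\kappa_U(w')$. As $w'\sim_Uw'$, the formula
$\psi$ holds at $w'$, hence at $\tp(w')$.

Purity, maximality, trivial empty-group knowledge and the absence of empty
worlds pass to $M'$ by the properties of $\tp$ just listed. For the other two,
let $\tp(w)\sim_U\tp(w')$ with $U=\live w$. Then
$o_U([w']_U)=o_U([w]_U)\neq\bot$, so some $v\sim_Uw'$ has $\live v=U$. If $M$ is
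minimal, this forces $\live{w'}=U$. If $M$ is proper and $\live{w'}=U$, then
\[
 \theta(w)=o_U([w]_U)=o_U([w']_U)=\theta(w'),
\]
so $\tp(w)=\tp(w')$. It remains to apply Theorem~\ref{thm:upper} to $M'$.
\end{IEEEproof}

Section~V of \cite{GKLR} proves that the logic $\mathbf{EC_n+NE+P}$, extended
with $\mathbf{Max}$, $\mathbf{Min}$ or $\mathbf{Pure}$, is sound and complete
for the proper models with no empty worlds and trivial empty-group knowledge
that are respectively maximal, minimal or pure. Theorem~\ref{thm:fmp}
immediately strengthens this.

\begin{corollary}
Each of these three logics is sound and complete for the finite simplicial
complex models of its class.
\end{corollary}

\begin{remark}\label{rem:ec}
The frames of~\cite{GKLR} formally allow worlds with $w\not\sim_\emptyset w$.
Such a world is related to nothing, and is a one-world standard model by itself.
So the completeness of $\mathbf{EC_n}$ for standard models, proved there, also
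holds for finite standard models.
\end{remark}

\subsection{Topological interpretation}

We write $|B|$ for the geometric realization of a cset, ignoring its
$\emptyset$-simplices. Unlike the unraveling, our construction loses no
homology and no homotopy.

\begin{proposition}\label{prop:retract}
The map $|p|:|X|\to|B|$ has a section up to homotopy. In particular, each
homology group of $|B|$ is a direct summand of the corresponding group of $|X|$.
\end{proposition}
\begin{IEEEproof}
Apply the standard chromatic subdivision to every simplex of $B$. The result
$\Ch(B)$ is a subdivision of $|B|$~\cite{Koz}. Its vertices are the pairs
$(a,\tau)$, with $\tau$ a simplex of $B$ and $a\in\col(\tau)$. A family
$(a,\tau_a)_{a\in U}$ is a simplex when the $\tau_a$ are linearly ordered by the
face relation, and $a\in\col(\tau_b)$ implies that $\tau_a$ is a face of
$\tau_b$. This simplex lies in the largest of the $\tau_a$, its \emph{carrier}.

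For each $\tau$, choose a facet $\tilde\tau$ of which it is a face. Let $\iota$
send $(a,\tau)$ to the vertex $(t_a,\tilde\tau)$ of $X$, where $t_a(c)=1$ iff
$c<a$ and $c\in\col(\tau)$. Consider a simplex $(a,\tau_a)_{a\in U}$ and agents
$a<b$ of $U$. Then $a\prec b$ iff $a\in\col(\tau_b)$, that is, iff $\tau_a$ is a
face of $\tau_b$. So $\prec$ orders $U$ by the dimension of $\tau_a$, with ties
broken by $<$. This gives (X1). If $c\preceq a$, then $\tau_c$ is a face of
$\tau_a$. Hence $U_a\subseteq\col(\tau_a)$, and $\tilde\tau_b$ has the face
$\tau_a$ for every $b\succeq a$. This gives (X2).

Thus $\iota$ is simplicial, and $p\circ\iota$ sends each simplex to a face of
its carrier. The straight-line homotopy inside the carriers joins
$|p\circ\iota|$ to the homeomorphism $|\Ch(B)|\cong|B|$.
\end{IEEEproof}

\begin{remark}
No finite construction can always give a homotopy equivalence. Take the toy
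example with $n=2$ and $N=3$. Its base has two vertices and three edges, so its
Euler characteristic is $-1$. By (V3), the base of a finite standardization is a
simple bipartite graph of minimum degree at least~$3$. With $v\ge6$ vertices,
its Euler characteristic is at most $-v/2\le-3$.
\end{remark}

\section{Conclusions and future work}

For a fixed number of agents, semi-simplicial set models are polynomially more
succinct than simplicial complex models, and the degree of the polynomial is
exactly the number of agents. A time-stamp construction attains this degree
while preserving the structural properties of the model. Its overhead of
$2^{\Theta(n^2)}$ cannot be avoided.

One question remains. Does $\st(n,N)=2^{\Theta(n^2)}N^n$ hold for every $N\ge2$?
For $N=2$, this amounts to asking for a counterpart under weak privacy of the
quadratic bound of~\cite{Wil}. The factor $\lambda^2$ enters our proof because a
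team needs about $\lambda$ agents to supply enough types of transversals.

\end{document}
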